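\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb,bm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\begin{document}
\title{Bulk-protected second- and third-order topological superfluids from $s$-wave attraction in optical superlattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Majorana corner modes have been predicted in optical superlattices with a plain $s$-wave attraction.
That phase is boundary obstructed, so a change of the edge can remove the modes.
We show that the same ingredients give bulk-protected phases, of second order in two dimensions and of third order in three, once the superlattice is symmetric about the lattice sites.
An operator identity bounds the quasiparticle gap and yields the phase diagram in closed form, for arbitrary tunneling and uniform pairing.
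We prove that every large centrosymmetric sample of these phases has in-gap states, and that their number is $2$ modulo $4$ whenever they are spectrally isolated.
We construct samples with exactly two Majorana corner modes.
Finally, we prove that on open sets of parameters these phases minimize the mean-field energy, among pairing fields with the period of the superlattice, for every sufficiently weak on-site attraction.
\end{abstract}
\maketitle

\section{Introduction}

In an optical lattice the band structure and the interaction of a Fermi gas can be adjusted separately \cite{Gross}.
Spin-orbit (SO) coupling and a Zeeman field then turn ordinary $s$-wave pairing into a first-order topological superfluid (FOTSF) with chiral Majorana edge modes \cite{Zhang08,Sato}.

Second-order topological superfluids (SOTSFs) in two dimensions (2D) and third-order ones (TOTSFs) in three dimensions (3D) carry Majorana corner modes (MCMs) instead.
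They come in two kinds.
In an extrinsic or boundary-obstructed phase, a change of the boundary alone can remove the MCMs \cite{Geier18,Khalaf21}.
In an intrinsic phase, a bulk invariant forbids this as long as a crystalline symmetry is kept \cite{Geier18,Khalaf18}.
The distinction matters for trapped atoms, whose termination is hard to control.

Wu, Guo, Zheng, and Zou found numerically that a dimerized 2D superlattice with on-site attraction supports a boundary-obstructed SOTSF \cite{Wu}.
Other $s$-wave schemes create MCMs through a soliton \cite{Zeng} or a transition of helical edge states \cite{WuYJ}.
A later optical-lattice scheme uses a finite-range interaction, and its transition again occurs on the edge \cite{Wu23}.
In 3D, a recent self-consistent study of on-site attraction finds Weyl and layered Chern superfluids \cite{WangZhou}.
For solids, higher-order phases have been obtained from odd-parity pairing \cite{Khalaf18,Ahn}, from phase-biased junctions \cite{Volpez,Franca}, and from $s$-wave pairing added to antiferromagnets or multiorbital Dirac models \cite{ZhangZ,Ghosh}.
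To our knowledge, an intrinsic TOTSF has not been derived from an on-site attraction, and neither intrinsic phase has been proved to minimize the mean-field energy of such a gas.

We establish both results here.
The underlying topological mechanism is known: an intrinsic phase can be built by placing Kitaev chains on inversion centers, or by doubling the cell of a weak topological superconductor \cite{ZhangRX,Vu}.
Weak phases of coupled Rashba wires were studied in Ref.~\cite{Seroussi}.
What we add is an exact solution of an $s$-wave superlattice that realizes this mechanism, including at isotropic 2D tunneling, together with proofs of its corner modes and its self-consistency.

Section~\ref{sec-model} introduces the model.
Section~\ref{sec-res} gives the phase diagrams, the boundary states, and the ground state.
Section~\ref{sec-dis} covers the implementation and the limits of the results.
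The longer derivations are in the appendices.

\section{Lattice Model}\label{sec-model}

We take a spin-$1/2$ Fermi gas on a square ($d=2$) or cubic ($d=3$) lattice with unit spacing.
The superlattice of Ref.~\cite{Wu} adds the potential $V_L'\sin(\pi y+\phi)$.
At $\phi=0$ it dimerizes the bonds.
We choose $\phi=\pi/2$, which leaves the bonds equal and staggers the site energies.
In 3D a second such potential is applied along $z$.
The Hamiltonian is $H_0+H_{\rm ext}+H_{\rm int}$, with
\begin{align}
H_0={}&\sum_{\bf j}[-\mu+(-1)^{j_y}\delta_y+(-1)^{j_z}\delta_z]\psi_{\bf j}^\dag\psi_{\bf j}\notag\\
&-\sum_{{\bf j},a}t_a(\psi_{\bf j}^\dag\psi_{{\bf j}+\hat{\bf e}_a}+{\rm H.c.}),\\
H_{\rm ext}={}&\sum_{\bf j}\big[V\psi_{\bf j}^\dag\sigma_z\psi_{\bf j}
+(-i\alpha_x\psi_{\bf j}^\dag\sigma_y\psi_{{\bf j}+\hat{\bf e}_x}\notag\\
&\qquad+i\alpha_y\psi_{\bf j}^\dag\sigma_x\psi_{{\bf j}+\hat{\bf e}_y}+{\rm H.c.})\big],\\
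H_{\rm int}={}&-U\sum_{\bf j}\psi_{{\bf j}\uparrow}^\dag\psi_{{\bf j}\downarrow}^\dag\psi_{{\bf j}\downarrow}\psi_{{\bf j}\uparrow}.
\end{align}
Here $\psi=(\psi_\uparrow,\psi_\downarrow)^T$, $V$ is the Zeeman field, and $\alpha_{x,y}$ are the SO couplings.
We take $t_a,\delta_y,\delta_z,\alpha_x,V,U>0$ and $\alpha_y\ge0$, and measure energies in units of $t_x=t$.
All terms referring to the $z$ direction are dropped in 2D.

\section{Analytical results}\label{sec-res}

We use the mean-field Bogoliubov--de Gennes (BdG) approach.
Each of the $2^{d-1}$ sublattices $l$ has its own complex order parameter $\Delta_l=\Delta_l'+i\Delta_l''$.
In the Nambu basis $(\psi_\uparrow,\psi_\downarrow,\psi_\downarrow^\dag,-\psi_\uparrow^\dag)$, the BdG Hamiltonian is
\begin{align}
H({\bf k})={}&\tau_z(\xi+h_\perp+B\sigma_y)+V\sigma_z+\Delta'\tau_x-\Delta''\tau_y,\label{eq-bdg}\\
h_\perp={}&\delta_y\zeta_z-(c+s\sigma_x)\zeta_x+\delta_z\chi_z-2t_z\cos k_z\,\chi_x,\notag
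\end{align}
where
\begin{align}
\xi&=-2t\cos k_x-\mu,& B&=2\alpha_x\sin k_x,\notag\\
c&=2t_y\cos k_y,& s&=2\alpha_y\sin k_y.
\end{align}
The Pauli matrices $\tau$, $\zeta$, and $\chi$ act on the particle-hole index and on the parities of $j_y$ and $j_z$.
The matrices $\Delta'$ and $\Delta''$ are diagonal in $l$, and $|k_y|,|k_z|\le\pi/2$.
The mean-field ground state minimizes the thermodynamic potential per cell, measured from the normal state,
\begin{equation}
\Omega=\sum_l\frac{|\Delta_l|^2}{U}-F,\quad
F=\frac14\big\langle\tr|H|-\tr|H_{\Delta=0}|\big\rangle_{\bf k}.\label{eq-omega}
\end{equation}
The brackets denote the average over the Brillouin zone (BZ).

The Hamiltonian has the particle-hole symmetry $\mathcal P=\tau_y\sigma_y\mathcal K$, with $\mathcal K$ the complex conjugation.
It also commutes with $\mathcal I$, the product of $\sigma_z$ and the inversion ${\bf j}\to-{\bf j}$.
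This holds for all $\Delta_l$, because inversion maps each sublattice to itself.
We have $\mathcal I^2=1$ and $\mathcal{IP}=-\mathcal{PI}$, as for odd-parity pairing.

Our main tool is the operator
\begin{equation}
X=\frac{B\tau_x+V\tau_y\sigma_x}{W},\qquad W=\sqrt{B^2+V^2},
\end{equation}
which is Hermitian and squares to one.
Both of its terms anticommute with $\tau_z$ and $\tau_z\sigma_x$, and hence with $\tau_z(\xi+h_\perp)$.
The remaining normal-state contributions cancel, because
$\{B\tau_x,V\sigma_z\}=2BV\tau_x\sigma_z=-\{V\tau_y\sigma_x,B\tau_z\sigma_y\}$.
Therefore
\begin{equation}
\{X,H\}=2(B\Delta'-V\Delta''\sigma_x)/W.\label{eq-id}
\end{equation}
In an eigenstate of energy $E$ the left side has expectation value $2E\langle X\rangle$, so
\begin{equation}
|E|\ge\min_l\frac{|B|\Delta_l'-V|\Delta_l''|}{W}.\label{eq-bound}
\end{equation}
For positive pairing, the gap can thus close only at $k_x=0$ or $\pi$.
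The argument holds for any transverse profile of the potential, tunneling, $\alpha_y$, and pairing.
It extends to nonzero Zeeman field the positivity idea used for time-reversal-invariant systems in Ref.~\cite{Haim}.

\subsection{Phase diagrams}\label{sec-phase}

Gapped phases are labeled by their Chern numbers and by the inversion index
\begin{equation}
\nu=2^{2-d}\sum_{\bf K}n({\bf K}),\quad
n({\bf K})=\tfrac14\tr[\mathcal I\sgn H({\bf K})].\label{eq-nu}
\end{equation}
The sum runs over the $2^d$ inversion-invariant momenta, and each $n({\bf K})$ is an integer.
Moving the inversion center by half a lattice vector ${\bf R}$ multiplies $n({\bf K})$ by $e^{i{\bf K}\cdot{\bf R}}$.
We call a phase an intrinsic SOTSF ($d=2$) or TOTSF ($d=3$) if all its Chern numbers vanish and
\begin{equation}
\nu\equiv2\pmod 4\quad\text{at every inversion center}.\label{eq-def}
\end{equation}
This is the standard symmetry-indicator criterion \cite{Skurativska,Geier20}.
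Requiring it at every center excludes weak phases.
We derive its boundary consequences in Sec.~\ref{sec-topo}.

We first take $d=2$ and a uniform $\Delta>0$.
For $K=0,\pi$, let $\xi_K=-2t\cos K-\mu$, and set $E_y=(\delta_y^2+4t_y^2)^{1/2}$.
Define $a_K\in\{0,1,2\}$ as the number of signs for which
\begin{equation}
(\xi_K\pm E_y)^2+\Delta^2<V^2.\label{eq-a}
\end{equation}
Set $b_K=1$ if
\begin{equation}
(\delta_y^2+\Delta^2+V^2+4\alpha_y^2-\xi_K^2)^2+4\xi_K^2\Delta^2<4V^2(\delta_y^2+\Delta^2),\label{eq-b}
\end{equation}
and $b_K=0$ otherwise.
For $\alpha_y>0$, the gap closes exactly when one of these inequalities becomes an equality (Appendix~\ref{app-bulk}).
Elsewhere the Chern number, up to the orientation convention, and the index at the origin are
\begin{align}
\mathcal C&=w_0-w_\pi,\quad w_K=[b_K-(a_K\bmod2)]\sgn\xi_K,\label{eq-C}\\
\nu&=\sum_{K=0,\pi}(a_K-b_K\sgn\xi_K).\label{eq-nu2}
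\end{align}
Both formulas also hold for $\alpha_y=0$ wherever the gap is open.

The FOTSF regions are those with $\mathcal C=\pm1,\pm2$.
Condition (\ref{eq-def}) requires the four numbers $a_K,b_K$ to have the same parity.
Hence the intrinsic SOTSF consists of exactly two regions:
\begin{align}
\text{(i)}\ \ &a_0=a_\pi=b_0=b_\pi=1,\quad|\mu|<2t;\notag\\
\text{(ii)}\ \ &\{a_0,a_\pi\}=\{0,2\},\quad b_0=b_\pi=0.\label{eq-regions}
\end{align}
Region (i) includes isotropic lattices. For example,
\begin{equation}
\begin{gathered}
t_y=t,\quad\alpha_x=\alpha_y=0.8t,\\
\delta_y=1.2t,\quad V=0.5t,\quad\mu=0
\end{gathered}\label{eq-ex2}
\end{equation}
lies in it for $0<\Delta\le0.29t$.

In 3D the $\chi$ terms commute with the rest of $H$.
Their eigenvalues are $\pm\epsilon_z$, where $\epsilon_a=(\delta_a^2+4t_a^2\cos^2k_a)^{1/2}$.
The problem therefore splits into 2D problems at the chemical potentials $\mu\mp\epsilon_z(k_z)$, which sweep two intervals $S_\mp$.
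The 3D spectrum is gapped exactly when neither interval contains a 2D gap closing.

At $k_z=0$ both branches are even under $z\to-z$.
At $k_z=\pi/2$ the branch on even layers is even and the other is odd.
For a gapped phase, Eq.~(\ref{eq-nu}) then gives
\begin{equation}
\nu_{\rm 3D}=\begin{cases}\nu(S_-),&\text{center on an even layer},\\ \nu(S_+),&\text{center on an odd layer}.\end{cases}
\end{equation}
The Chern number in the $k_x$-$k_y$ plane is $\mathcal C(S_-)+\mathcal C(S_+)$, and the other two vanish (Appendix~\ref{app-bulk}).

If this sum is nonzero, the gas is a layered FOTSF.
If $\mathcal C(S_-)=-\mathcal C(S_+)$ is odd, then $\nu_{\rm 3D}$ is odd, which indicates a second-order phase with a chiral hinge mode \cite{Khalaf18,Geier20}.
The gas is an intrinsic TOTSF exactly when both intervals lie in the regions (\ref{eq-regions}).
For example,
\begin{equation}
\begin{gathered}
\alpha_x=V=1.5t,\quad\alpha_y=\mu=0,\\
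(t_y,\delta_y)=(0.2t,0.3t),\quad(t_z,\delta_z)=(0.75t,2t)
\end{gathered}\label{eq-ex3}
\end{equation}
gives $\epsilon_y\in[0.3t,0.5t]$ and $\epsilon_z\in[2t,2.5t]$.
Both intervals are gapped and lie in region (ii) for $0<\Delta\le1.1t$.

\subsection{Topological features}\label{sec-topo}

Let the bulk have index $\nu$ at the origin and no spectrum in $(-g,g)$.
Consider a sample $\Lambda$ of $N$ sites that contains the core $|{\bf j}|\le R$, where $|{\bf j}|=\sum_a|j_a|$.
Its Hamiltonian $H_\Lambda$ has on-site and nearest-neighbor terms and respects $\mathcal P$ and $\mathcal I$.
On the core it differs from the bulk Hamiltonian by at most $g/2$ in norm.
Outside the core, the shape, the trap, and the pairing field are arbitrary.
Let $J$ bound the norms of the bulk and sample Hamiltonians.
Appendix~\ref{app-count} proves the following counting rule, with constants $c_1,c_2>0$ that depend only on $d$.

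\emph{Suppose that $c_1J\ln N/R\le\varepsilon\le g/2$ and that $H_\Lambda$ has no eigenvalue with $\varepsilon/2<|E|<\varepsilon$. Then the number $N_0$ of eigenvalues with $|E|\le\varepsilon/2$ satisfies}
\begin{equation}
N_0\equiv\nu\pmod4.\label{eq-count}
\end{equation}
\emph{If $N_0=2$, these states combine into two Majorana modes localized at antipodal points, and $|E|\le Je^{-c_2\varepsilon R/J}$.}

In the phases (\ref{eq-def}), $N_0=0$ is impossible.
Every such sample therefore has a state with $|E|<c_1J\ln N/R$, as soon as this bound is below $g/2$.
The rule is a quantitative, finite-size form of the higher-order bulk-boundary correspondence \cite{Khalaf18,Ojito}.

The rule allows particular boundaries to be gapless, so we also show that isolated MCMs occur.
For both examples (\ref{eq-ex2}) and (\ref{eq-ex3}), Appendix~\ref{app-corner} constructs terminations with $N_0=2$ and $\varepsilon$ independent of the size.
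The two MCMs sit at opposite corners of a parallelogram or a parallelepiped, and the rest of the boundary is gapped.

The dimerized lattice of Ref.~\cite{Wu} cannot give this protection.
Without a sublattice offset it never satisfies Eq.~(\ref{eq-def}), as shown in Appendix~\ref{app-bulk}.
With both dimerization and an offset it has no inversion center, since the offset $\propto\zeta_z$ anticommutes with its inversion operator $\sigma_z\zeta_x$.

\subsection{Self-consistent ground state}\label{sec-scf}

So far $\Delta$ was a parameter. We now minimize Eq.~(\ref{eq-omega}) over all complex $\Delta_l$.
Let $h=\xi+h_\perp+B\sigma_y+V\sigma_z$ be the normal-state Hamiltonian.
For a normalized Bloch state $u$ of energy $\epsilon$ near the Fermi surface (FS), let $u_l$ be its spinor on sublattice $l$.
With $p_l=u_l^\dag u_l$ and $p_l^x=u_l^\dag\sigma_xu_l$, define
\begin{equation}
M_{ll'}=\frac1{2|{\rm BZ}|}\int_{\rm FS}\frac{dS}{|\nabla\epsilon|}\,
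\frac{B^2p_lp_{l'}+V^2p_l^xp_{l'}^x}{W^2}.\label{eq-M}
\end{equation}
We need three conditions:
\begin{enumerate}
\item[(a)] $\nabla\det h\ne0$ on the FS.
\item[(b)] The FS avoids $k_x=0$ and $k_x=\pi$.
\item[(c)] All entries of $M$ are positive.
\end{enumerate}
Appendix~\ref{app-scf} proves the following statement.

\emph{Under (a)--(c) there is a $U_0>0$ such that, for $0<U<U_0$, every global minimizer of $\Omega$ is fully gapped. It is connected to a small uniform $\Delta>0$ by a gapped path that preserves $\mathcal P$ and $\mathcal I$. Up to a common phase,}
\begin{equation}
\Delta_l=e^{-1/(\kappa U)+O(1)}\,[e_l+O(\sqrt U)],\label{eq-weak}
\end{equation}
\emph{where $\kappa$ is the largest eigenvalue of $M$ and $(e_l)$ is its positive unit eigenvector.}

The same appendix verifies (a)--(c) for the parameters (\ref{eq-ex2}) and (\ref{eq-ex3}).
These conditions, and the indices at small $\Delta$, are stable under small changes of all parameters.
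On open neighborhoods of the two points, the mean-field ground state is thus an intrinsic SOTSF and an intrinsic TOTSF, respectively.
No threshold attraction is needed, and the pairing requires no imposed phase differences.

\section{Discussions}\label{sec-dis}

The 2D model uses the same laser fields as the proposal of Ref.~\cite{Wu}, with the phase of the superlattice set to $\pi/2$.
The 3D model adds a spin-independent lattice and superlattice along $z$.
It needs no SO coupling in that direction.
A trap centered on an inversion center preserves $\mathcal I$, so the counting rule applies to it whenever the core is large enough.

All results are within mean-field theory.
As in Ref.~\cite{Wu}, the pairing has the period of the superlattice and particle-hole channels are omitted.
We have not estimated $U_0$, and the gap in Eq.~(\ref{eq-weak}) is exponentially small.
For the parameters (\ref{eq-ex2}), every uniform $0<\Delta\le0.29t$ solves the gap equations for some $U>0$ (Appendix~\ref{app-scf}), but we have not shown that these solutions are global minima beyond weak coupling.
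The terminations of Appendix~\ref{app-corner} prove existence and are not optimized for the size of the boundary gap.

To conclude, a site-symmetric superlattice promotes the boundary-obstructed $s$-wave superfluid to a bulk-protected one and extends it to third order.
Its phase boundaries are known in closed form, and a weak on-site attraction selects these phases on open sets of parameters.

\appendix

\section{Gap closings and bulk invariants}\label{app-bulk}

\emph{Gap closings.}
Take $d=2$ and uniform $\Delta>0$.
By Eq.~(\ref{eq-bound}), only $k_x=K$ matters.
There $X$ reduces to $\Gamma=\tau_y\sigma_x$, which anticommutes with $H$ \cite{Sato,Tewari}.
Conjugating the hole block by $\sigma_x$ brings $H$ to the form $\tau_zh+\Delta\tau_x\sigma_x$.
Its chiral block is $q=h+i\Delta\sigma_x$.
In the eigenbasis of $\sigma_x$,
\begin{equation}
q=\begin{pmatrix}A_+&V\\V&A_-\end{pmatrix},\quad
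A_\pm=\xi\pm i\Delta+\delta_y\zeta_z-(c\pm s)\zeta_x.
\end{equation}
Thus $D=\det q=\det A_+\det A_--V^2\tr(A_+A_-)+V^4$.
With $Z=\delta_y^2+\Delta^2$, this is
\begin{align}
D={}&(\xi^2+Z-V^2)^2-4\xi^2\delta_y^2+(c^2-s^2)^2\notag\\
&-2(\xi^2-Z)(c^2+s^2)-2V^2(c^2-s^2)\notag\\
&+8i\xi\Delta cs.\label{eq-D}
\end{align}
Let $\alpha_y>0$.
If $\xi\ne0$, a zero of $D$ requires $cs=0$.
If $\xi=0$, then
\begin{equation}
D=(Z-V^2+c^2-s^2)^2+4Zs^2,\label{eq-D0}
\end{equation}
and a zero requires $s=0$.
So the gap can close only at $k_y=0$ or $\pi/2$, where $D$ takes the values
\begin{align}
D_0&=\prod_\pm[(\xi\pm E_y)^2+\Delta^2-V^2],\notag\\
D_1&=(Z+V^2+4\alpha_y^2-\xi^2)^2+4\xi^2\Delta^2-4V^2Z.\label{eq-D01}
\end{align}
These give Eqs.~(\ref{eq-a}) and (\ref{eq-b}).
For $\alpha_y=0$, $D$ equals $D_0$ with $E_y$ replaced by $\epsilon_y(k_y)$.

\emph{Chern numbers.}
Since ${\rm Im}\,D\propto\xi\sin2k_y$, the winding number of $D$ is $\frac12(\sgn D_0-\sgn D_1)\sgn\xi=w_K$.
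Consider $H_\theta=H\cos\theta+X\sin\theta$, where $\theta(k_x)\in[-\pi/2,\pi/2]$ has the sign of $B$.
Equation (\ref{eq-id}) gives $H_\theta^2\ge H^2\cos^2\theta+\sin^2\theta$, so turning on $\theta$ keeps the gap open.

Take $\theta=\pm\pi/2$ outside two narrow strips around $k_x=0,\pi$.
Outside the strips, $H_\theta=\pm X$ is independent of $k_y$ and has no Berry curvature.
Inside, it can be deformed to $H(K,k_y)\cos\theta+\Gamma\sin\theta$.
The occupied frames continued from the two sides of a strip differ by the unitary part of $q$, so the strip contributes $\pm w_K$.
The angle $\theta$ increases through one strip and decreases through the other, which proves Eq.~(\ref{eq-C}).

In 3D, the same deformation makes $H$ constant on the plane $k_x=\pi/2$.
On the plane $k_y=0$, $\det q$ is real and does not wind.
The two corresponding Chern numbers therefore vanish.

\emph{Inversion index.}
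Let $H_+$ be the $4\times4$ block of $H({\bf K})$ with $\mathcal I=+1$.
Since $\mathcal P$ maps it to minus the other block, $n=\frac12\tr\sgn H_+$.
At $k_y=0$ we have $\mathcal I=\sigma_z$.
The four eigenvalues of $H_+$ are $V\pm[(\xi\pm E_y)^2+\Delta^2]^{1/2}$, so $n=a_K$.

At $k_y=\pi/2$ we have $\mathcal I=\sigma_z\zeta_z$, and
\begin{equation}
H_+=\tau_z(\xi+\delta_y\sigma_z-2\alpha_y\sigma_x)+V\sigma_z+\Delta\tau_x.\label{eq-Hplus}
\end{equation}
This matrix has $\tr H_+=0$ and $\tr H_+^3=24\xi\delta_yV$.
Its determinant is $D_1$, because the two polynomials have the same square and the same $V^4$ term.
If $D_1>0$, the zero trace forces two eigenvalues of each sign, so $n=0$.
If $D_1<0$, three eigenvalues share a sign.
The fourth is minus their sum and fixes the sign of $\tr H_+^3$.
Hence $n=-\sgn(\xi\delta_yV)$, which proves Eq.~(\ref{eq-nu2}).

\emph{Dimerized lattice.}
Take the model of Ref.~\cite{Wu} with bond ratio $\eta$, zero offset, and uniform pairing.
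At all four momenta, its block $H_+$ has the form (\ref{eq-Hplus}), with $\delta_y$ replaced by $-t(\eta\pm1)$ and a different coefficient of $\sigma_x$.
So $|n|\le1$, and a nonzero $n$ is a sign depending on $K_x$ times a sign depending on $K_y$.
If all four $n$ are even, $\nu=0$.
If all are odd, $\nu=(\pm1\pm1)(\pm1\pm1)\equiv0\pmod4$.
Thus Eq.~(\ref{eq-def}) never holds.

\section{Counting the in-gap states}\label{app-count}

We use the fact that traces containing $\mathcal I$ are concentrated near inversion centers, as in the real-space markers of Ref.~\cite{Mondragon}.

Let $p$ be a polynomial of degree at most $2R$.
Then $\tr[\mathcal Ip(H_\Lambda)]$ is a sum over paths of at most $2R$ steps from a site ${\bf j}$ to $-{\bf j}$.
A site ${\bf i}$ on such a path obeys $2|{\bf i}|\le|{\bf i}-{\bf j}|+|{\bf i}+{\bf j}|\le2R$, so the path stays in the core.

Put the bulk Hamiltonian $H_T$ on a torus of side $O(R)$, large enough that the balls of radius $R$ about its inversion centers are disjoint.
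Let $H_T'$ agree with $H_\Lambda$ on the core and with $H_T$ elsewhere.
Comparing paths gives the exact identity
\begin{align}
\tr[\mathcal Ip(H_\Lambda)]={}&\tr[\mathcal Ip(H_T')]-\tr[\mathcal Ip(H_T)]\notag\\
&+2^{-d}\sum_{\bf K}\tr[\mathcal Ip(H({\bf K}))].\label{eq-sum}
\end{align}
The last term is the path sum of the infinite lattice, evaluated by Poisson summation.

Let $f(E)=\sgn E$ for $|E|\ge\varepsilon$ and $f(E)=0$ for $|E|\le\varepsilon/2$.
On these sets, within $|E|\le2J$, $f$ has polynomial approximations of degree $m$ with error $O[(J/\varepsilon)e^{-c_3m\varepsilon/J}]$.
To see this, replace $f$ by $\frac12\sum_\pm\erf[\beta(E\pm3\varepsilon/4)]$ with $\beta^2=m/(\varepsilon J)$, at a cost $O(e^{-\beta^2\varepsilon^2/16})$.
This entire function is $O(e^{\beta^2y^2})$ for $|{\rm Im}\,E|\le y$.
Bernstein's bound on its Chebyshev truncation, with $y$ a small multiple of $\varepsilon$, gives the stated error.

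For large $c_1$, Eq.~(\ref{eq-sum}) therefore holds with $p$ replaced by $f$, up to an error smaller than one.
The two torus terms cancel, because they are integers and the linear path from $H_T$ to $H_T'$ is gapped.
The last term is $\nu$.
The left side is $2(n_+-n_-)$, where $n_\pm$ count the eigenvalues with $\pm E\ge\varepsilon$ in the sector $\mathcal I=+1$.
This sector has dimension $2N$, so $n_++n_-+N_0/2=2N$.
Hence $\nu=2(n_+-n_-)\equiv N_0\pmod4$.

Now let $N_0=2$ and $\Pi=1-f(H_\Lambda)^2$.
The polynomial approximation shows that the matrix elements of $\Pi$ decay exponentially on the scale $J/\varepsilon$.
It also shows that its diagonal is exponentially small for $|{\bf j}|\le R/2$, by comparison with the gapped $H_T'$.
Since $\tr\Pi=2$, there is a $\mathcal P$-invariant unit vector $v$ on a single site ${\bf j}_0$ with $\|\Pi v\|^2\ge1/(2N)$.
This site must have $|{\bf j}_0|>R/2$.

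The vectors $\gamma=\Pi v/\|\Pi v\|$ and $i\mathcal I\gamma$ are $\mathcal P$ invariant, and they are orthogonal because $\mathcal{IP}=-\mathcal{PI}$.
They decay exponentially away from ${\bf j}_0$ and $-{\bf j}_0$, with a prefactor polynomial in $N$.
The energy is $|E|=|\langle\mathcal I\gamma|H_\Lambda|\gamma\rangle|$, which obeys the stated bound when $c_1$ is large.

\section{Samples with two corner modes}\label{app-corner}

\emph{Single rows.}
We start from decoupled rows along $x$ with $\mu=0$, potentials $\pm\delta$, and uniform $\Delta$.
Their Hamiltonians are $H^\pm=\tau_z(\pm\delta-2t\cos k_x+B\sigma_y)+V\sigma_z+\Delta\tau_x$.
Suppose $(\delta-2t)^2<V^2-\Delta^2<(\delta+2t)^2$.
Each half-infinite row is then a topological Rashba wire, with one exponentially localized zero mode $\gamma$ separated from the rest of the spectrum \cite{Wires,Tewari}.
This mode is an eigenvector of $\Gamma'=\tau_y\sigma_y$, which anticommutes with $H^\pm$.
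We need two matrix elements between neighboring rows.

First take equal rows that end at the same $x$.
We have $\langle\tau_z\rangle=0$, because $\tau_z$ anticommutes with $\Gamma'$.
The identity $\{\tau_x,H^\pm\}=2\Delta+2V\tau_x\sigma_z$ gives $\langle\tau_x\sigma_z\rangle=-\Delta/V$.
Since $\tau_z\sigma_x\Gamma'=\tau_x\sigma_z$, a $y$ bond couples the two end modes with magnitude
\begin{equation}
m_y=\alpha_y\Delta/V.
\end{equation}

Next take a row $H^+$ on $x\le0$ and a row $H^-$ on $x\le1$, with modes $\gamma$ and $\gamma'$ extended by zero.
The last spinor $v=\gamma(0)$ is nonzero, because the hopping matrix is invertible.
The operator $(-1)^x\tau_x$ maps $H^+$ to $H^-$, so we can take $\gamma'(1)=\tau_xv$.
On the infinite line, $H^+\gamma$ is supported at $x=1$ and $H^-\gamma'$ at $x=2$.
Using $H^+-H^-=2\delta\tau_z$, we find
\begin{align}
2\delta\langle\gamma'|\tau_z|\gamma\rangle&=v^\dag\tau_x\tau_z(-t+i\alpha_x\sigma_y)v\notag\\
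&=it\,v^\dag\tau_yv\pm\alpha_x\|v\|^2.
\end{align}
A $z$ bond therefore couples these modes with magnitude $m_z\ge t_z\alpha_x\|v\|^2/(2\delta)>0$.

\emph{Weakly coupled rows.}
In 3D set $\delta_z=\delta$, and let $t_y,t_z,\alpha_y,\delta_y$ be proportional to a small number $\lambda$, with $0<m_y\ne m_z$.
Keep the rows with $|y|,|z|\le L_\perp$, where $L_\perp$ is even.
Row $(y,z)$ occupies $-r(-y,-z)\le x\le r(y,z)$, where
\begin{equation}
r(y,z)=\ell\big(4L_\perp+\lfloor y/2\rfloor+\lfloor z/2\rfloor\big)+(z\bmod2).
\end{equation}
This is a centrosymmetric parallelepiped whose end faces have steps of length about $\ell$.

Project the $O(\lambda)$ terms onto the end modes.
Couplings across a step are exponentially small in $\ell$.
Without them, each end face splits into $2\times2$ plaquettes, dimers along two hinges, and one unpaired mode at a corner.
The dimers have energies $\pm m_y$ or $\pm m_z$.
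A plaquette is bipartite, and its off-diagonal block has $|\det|\ge|m_y^2-m_z^2|>0$.
All these blocks thus have $|E|\ge2\varepsilon$ for some $\varepsilon\propto\lambda$.

The dropped couplings have norm $O(\lambda e^{-c_4\ell})$, and the error of the projection is $O(\lambda^2)$.
Both bounds are uniform in $L_\perp$, because each row has at most four neighbors.
The overlap between the two ends of a row vanishes exponentially with $L_\perp$.
For large $\ell$, small $\lambda$, and all large $L_\perp$, exactly two eigenvalues have $|E|\le\varepsilon/2$ and all others have $|E|\ge\varepsilon$.
The two states are close to the unpaired modes of the rows $\pm(L_\perp,L_\perp)$.

In 2D take $\delta_y=\delta$ and $r(y)=\ell(4L_\perp+\lfloor y/2\rfloor)+(y\bmod2)$.
Only dimers of the second kind occur, with $t_y$ in place of $t_z$.
The $\alpha_y$ term does not contribute to them, since it commutes with $\Gamma'$ and the two modes have opposite $\Gamma'$.

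\emph{Strongly coupled rows.}
Both examples are connected to these limits by gapped paths.
For Eq.~(\ref{eq-ex2}), decrease $\alpha_y$ while keeping $t_y=5\alpha_y/4$ and $\delta_y^2+4\alpha_y^2=4t^2$.
This path stays in region (i).
For Eq.~(\ref{eq-ex3}), scale $t_y,t_z,\delta_y$ down and then add a small $\alpha_y$.

Let the parameters follow such a path slowly and symmetrically, from the core to an outer layer of weakly coupled rows.
Choose a partition of unity $\sum_i\varphi_i^2=1$ that varies on a large scale $L_0$.
One function, $\varphi_0$, covers the boundary and is supported in the outer layer.
The others have supports of diameter $O(L_0)$.
The commutators $[H_\Lambda,\varphi_i]$ are $O(J/L_0)$, so
\begin{equation}
2\|H_\Lambda\psi\|^2\ge\sum_i\|H_\Lambda\varphi_i\psi\|^2-O(J^2/L_0^2)\|\psi\|^2.
\end{equation}
On each interior patch, $H_\Lambda$ is close to a gapped bulk Hamiltonian.
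On the boundary patch, $\|H_\Lambda\varphi_0\psi\|\ge\varepsilon\|\varphi_0\psi\|$ whenever $\varphi_0\psi$ is orthogonal to the two corner modes.
Thus $H_\Lambda$ has at most two eigenvalues below a size-independent threshold.
The two corner modes remain approximate zero modes when the outer layer is thick, so there are exactly two.
The construction applies to any bulk Hamiltonian joined to these examples by a gapped symmetric path, including the minimizers of Sec.~\ref{sec-scf}.

\section{Minimization of the thermodynamic potential}\label{app-scf}

\emph{Expansion of $F$.}
Write $(\Delta_l)=\rho\,{\bf z}$ with $\|{\bf z}\|=1$.
By (a), a single band $\epsilon$ crosses zero near each point of the FS, and $\nabla\epsilon\ne0$.
At $\rho=0$, Eq.~(\ref{eq-id}) shows that the two low-energy BdG states are $u$ and $Xu$, with energies $\pm\epsilon$.
The pairing couples them by
\begin{equation}
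\Delta_{\bf k}=\sum_l\Delta_l(Bp_l+iVp_l^x)/W.
\end{equation}
Their energies become $\pm(\epsilon^2+|\Delta_{\bf k}|^2)^{1/2}+O(\rho^2)$, uniformly in ${\bf k}$.
The other levels are bounded away from zero.
They change $\tr|H|$ only by $O(\rho^2)$, since the pairing is off-diagonal in $\tau_z$.

Replacing $\Delta_{\bf k}$ by its value on the FS changes $|\Delta_{\bf k}|^2$ by $O(|\epsilon|\rho^2)$, and hence the square root by $O(\rho^2)$.
The integral of $(\epsilon^2+|\Delta_{\bf k}|^2)^{1/2}-|\epsilon|$ across the FS is then $|\Delta_{\bf k}|^2\ln(1/\rho)+O(\rho^2)$.
The imaginary part of the resulting quadratic form is odd in $B$.
It integrates to zero, because $k_x\to-k_x$ acts on $h$ as a spin rotation about $x$, which preserves $p_l$ and $p_l^x$.
Thus, for small $\rho$,
\begin{equation}
\Omega=\rho^2\big[U^{-1}-{\bf z}^\dag M{\bf z}\,\ln(1/\rho)+\mathcal R\big],\quad|\mathcal R|\le c_5,
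\end{equation}
with $c_5$ independent of $\rho$, ${\bf z}$, and $U$.

\emph{The minimizer.}
The triangle inequality for the trace norm gives $F=O(\rho)$ for all $\rho$.
A global minimizer therefore exists and has $\rho=O(U)$.
The top eigenvector of $M$, with amplitude $\rho_*$ defined by $\kappa\ln(1/\rho_*)=U^{-1}+c_5+1$, gives $\Omega\le-\rho_*^2$.
For a minimizer set $x=\kappa\ln(1/\rho)-U^{-1}+c_5$.
Comparison with this trial state yields
\begin{equation}
e^{2(x-2c_5-1)/\kappa}\le x-(\kappa-{\bf z}^\dag M{\bf z})\ln(1/\rho).
\end{equation}
So $x$ is positive and bounded, and $\kappa-{\bf z}^\dag M{\bf z}=O(U)$.
By (c) and the Perron--Frobenius theorem, $\kappa$ is simple and its eigenvector is positive.
This proves Eq.~(\ref{eq-weak}).
Reducing weak-coupling pairing to an operator on the FS is a standard idea \cite{Hainzl}.

By (b), there is a $B_0>0$ such that the normal state is gapped for $|B|\le B_0$.
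Small pairing cannot close the gap there.
For small $U$, Eq.~(\ref{eq-weak}) gives $V|\Delta_l''|<B_0\Delta_l'$, so Eq.~(\ref{eq-bound}) gives a gap for $|B|\ge B_0$.
Both arguments hold along the straight line to a small uniform $\Delta>0$, which completes the proof.

\emph{The 2D example.}
We set $t=1$.
A spin rotation about $x$ shows that $\det h$ is given by Eq.~(\ref{eq-D}) with $\Delta=0$ and $V$ replaced by $W$.
For $|B|\le V$ we have $1.89<|\xi|\le2$ and $0.5\le W<0.71$.
In this range $D_0<0$, because $0<E_y-|\xi|<0.45$.
Also
\begin{equation}
D_1=\prod_\pm[(1.2\pm W)^2+2.56-\xi^2]<0.
\end{equation}
Since $\det h$ is convex in $\cos^2k_y$, it is negative for all $k_y$ in this range.
The FS thus lies in $|B|>V$, which gives (b).

As a function of $\cos^2k_x$, $\det h$ is quadratic.
It is negative at $1$, and positive at $0$ by Eq.~(\ref{eq-D0}), since there $W^2=2.81\ne E_y^2$.
Its zero in between is simple, which gives (a).
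Finally, $|p_l^x|\le p_l$, so the numerator in Eq.~(\ref{eq-M}) is at least $(B^2-V^2)p_lp_{l'}$.
Both weights are nonzero unless $c=\pm s$, which gives (c).

\emph{The 3D example.}
Here $\det h$ is a product of four quadratics in $\cos k_x$,
\begin{equation}
(E_\perp-2\cos k_x)^2-2.25-9(1-\cos^2k_x).
\end{equation}
The four values $E_\perp=\pm\epsilon_y\pm\epsilon_z$ are distinct and satisfy $1.5\le|E_\perp|\le3$.
For $E_\perp>0$, the quadratic is positive at $\cos k_x=-1$ and negative at $0$ and $1$.
It has one simple root in $[-1,1]$, which is negative and satisfies $E_\perp=2\cos k_x+W$.
Reversing the sign of $E_\perp$ reverses that of the root.
The four roots are therefore distinct and interior, which gives (a) and (b).
The spin lies in the $y$-$z$ plane, so $p_l^x=0$.
All $p_l$ are positive when $\cos k_y\cos k_z\ne0$, which gives (c).

\emph{Finite coupling in 2D.}
Conjugation by $\Gamma$, combined with $k_x\to-k_x$, shows that $F$ is even in $\Delta''$.
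At $\mu=0$, conjugation by $(-1)^{j_x+j_y}\tau_x$ and translation by one row exchange the two real order parameters.
At a gapped uniform $\Delta>0$, the gradient of $F$ therefore points along the uniform direction.
Along this direction $F$ is convex, vanishes at zero, and is positive for small $\Delta$.
Hence $dF/d\Delta>0$, and all gap equations hold with $U=4\Delta/(dF/d\Delta)$.

\end{document}
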